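\documentclass[oneside,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{cons}[thm]{Construction}
\newtheorem*{sassu}{Standing Assumptions}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}^2}
\newcommand{\CFS}{\mathcal{CFS}}
\newcommand{\CC}{\mathcal{C}}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\Min}{Min}

\begin{document}

\title[Abelian subgroups and the manifold structure of planar RACGs]{On abelian
subgroups and the manifold structure of right-angled Coxeter groups with planar
nerves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Haulmark--Nguyen--Tran theorem on the
$3$--manifold structure of right-angled Coxeter groups with planar nerves. We
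read the type of the manifold from the intersections of $\Z^2$ subgroups,
without decomposing the nerve and without using relative hyperbolicity or
divergence.
\end{abstract}

\subjclass[2020]{20F55, 20F65, 57K30}
\maketitle

\section{Introduction}

A finite simplicial graph $\Gamma$ with vertex set $S$ determines the
\emph{right-angled Coxeter group}
\[
G_\Gamma=\langle\, S \mid s^2=1 \text{ for } s\in S,\ st=ts
\text{ for adjacent } s,t \,\rangle .
\]
The flag complex $\Delta$ with $1$--skeleton $\Gamma$ is its \emph{nerve}, and
we write $G_\Delta=G_\Gamma$. A \emph{square} is an induced $4$--cycle. When
$\Delta$ lies in the sphere, the components of $\Sph-\Delta$ are its
\emph{regions}. We consider the same nerves as Haulmark--Nguyen--Tran
\cite{HNT}.

\begin{sassu}
The flag complex $\Delta\subset\Sph$ has these properties:
\begin{enumerate}
\item it is connected, and neither a vertex nor an edge separates it;
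\item it contains a square;
\item it is neither a square nor the cone over a square.
\end{enumerate}
\end{sassu}

\subsection{Manifold group structure}

By work of Davis--Okun \cite{DO} and Droms \cite{Dr}, such a group $G_\Delta$
is virtually a $3$--manifold group. The main theorem of \cite{HNT} decides when
the boundary can be taken to consist of tori, and identifies the manifold in
that case. Our $3$--manifolds are compact, connected and orientable; the last
condition can always be arranged by passing to a double cover. A \emph{broken
line} is a finite disjoint union of paths, possibly of length zero. The $\CFS$
property is recalled in Definition~\ref{def:cfs}.

\begin{thm}[Theorem 1.1 in \cite{HNT}]
\label{main}
Let $\Delta\subset\Sph$ satisfy the Standing Assumptions, and let $\Gamma$ be
its $1$--skeleton. Some finite index subgroup of $G_\Delta$ is the fundamental
group of a $3$--manifold $M$ with empty or toroidal boundary if and only if
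$\Delta=\Sph$ or every region is bounded by a $4$--cycle. When this happens,
exactly one of the following cases occurs, and its conclusion holds for every
such $M$.
\begin{enumerate}
\item $\Delta$ is the suspension of an $n$--cycle with $n\geq4$ or of a broken
line. Then $M$ is a Seifert manifold.
\item $\Gamma$ is $\CFS$ and $\Delta$ is not as in \textup{(1)}. Then $M$ is a
graph manifold.
\item $\Gamma$ is not $\CFS$ and no square separates it. Then $M$ is hyperbolic
with non-empty boundary.
\item $\Gamma$ is not $\CFS$ and some square separates it. Then $M$ is a mixed
manifold.
\end{enumerate}
\end{thm}

The hard part is to show that $M$ has a hyperbolic piece exactly when $\Gamma$
is not $\CFS$. The proof in \cite{HNT}, which extends work of Nguyen--Tran
\cite{NT}, cuts $\Delta$ into a tree of prime subcomplexes and uses this tree
to verify Caprace's criterion \cite{Cap} for relative hyperbolicity. It then
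combines divergence theorems for Coxeter groups \cite{DT,BFHS,Lev1}, relatively
hyperbolic groups \cite{Si} and $3$--manifold groups \cite{Ger,KL}. Another way
to find the geometric pieces is to cut a spherical nerve along squares and
apply Andreev's theorem; see Davis--Okun \cite{DO}, Schroeder \cite{Sch} and
Erokhovets \cite{Er}. On that route one must still compare the pieces with the
$\CFS$ condition.

\subsection{Clusters of abelian subgroups}

We replace these decompositions and divergence estimates by one elementary
commensurability invariant.

\begin{defn}
A subgroup is \emph{flat} if it is isomorphic to $\Z^2$. The \emph{clusters} of
a group are the classes of flat subgroups under the equivalence relation
generated by $A\cap B\neq1$. The group permutes its clusters by conjugation. A
cluster is \emph{stable} if its stabilizer has finite index.
\end{defn}

\begin{thm}
\label{cluster}
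A finite simplicial graph $\Gamma$ is $\CFS$ if and only if $G_\Gamma$ has a
stable cluster.
\end{thm}

This theorem needs no planarity, and its proof uses only Bass--Serre theory. A
similar argument shows that a graph manifold group has a stable cluster, while
a hyperbolic piece rules one out (Proposition~\ref{mfd}). Like \cite{HNT}, we
rely on geometrization and classical $3$--manifold topology. The statements we
take from that subject are listed in Section~\ref{sec:3mfd}, and none of them
concerns Coxeter groups.

Several ingredients have precedents. Chaining subgroups through infinite
intersections is the idea behind the thick groups of
Behrstock--Dru\c{t}u--Mosher \cite{BDM}. The ``only if'' part of
Theorem~\ref{cluster} is essentially the usual proof that $\CFS$ groups are
thick \cite{DT,BFHS}. The ``if'' part is closest to Levcovitz's work on
quadratic divergence and thickness of order one \cite{Lev1,Lev2}, and
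Proposition~\ref{mfd} is an elementary substitute for the relative
hyperbolicity of mixed manifold groups \cite{Dah}. For the first assertion of
Theorem~\ref{main} we use the coning construction of \cite{DO} and, as in
\cite{HNT}, the Euler characteristic. Our contribution is the direct proof of
Theorem~\ref{cluster} and the resulting proof of the classification. We do not
treat the other theorems of \cite{HNT}.

\subsection{Outline of the paper}

Section~\ref{sec:prelim} collects background. Section~\ref{sec:clusters}
studies clusters in Coxeter groups and in $3$--manifold groups.
Section~\ref{sec:planar} turns to planar nerves and proves Theorem~\ref{main}.

\section{Preliminaries}
\label{sec:prelim}

In this section, we fix notation and state the standard facts that we use.

\subsection{Groups acting on trees}

All actions on trees are without inversions; see \cite{Se}. An element $g$ is
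either \emph{elliptic}, fixing a vertex, or \emph{axial}, translating along a
unique line. We write $\Min(g)$ for its fixed subtree or its axis. An element
commuting with an axial element $g$ acts on $\Min(g)$ by a possibly trivial
translation.

A flat subgroup $A$ either fixes a vertex or contains an axial element. In the
second case $A$ acts on that element's axis by translations. The kernel of the
resulting map $A\to\Z$ is non-trivial and consists of the elliptic elements of
$A$. We write $\Min(A)$ for the fixed subtree of $A$ or for this axis. In both
cases $\Min(A)\subset\Min(g)$ for all $g\in A$.

\subsection{Right-angled Coxeter groups and $\CFS$ graphs}
\label{sec:racg}

Let $G=G_\Gamma$. We identify a subset $J\subset S$ with the subgraph or
subcomplex that it spans. The group $G_J$ is a subgroup of $G$, and killing the
generators outside $J$ defines a retraction $\rho_J\colon G\to G_J$. The
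commutator subgroup $G'$ is the kernel of $G\to(\Z/2)^S$, so it has finite
index and $G'\cap G_J=G_J'$. Let $\lk(s)$ be the set of neighbors of $s$, and
call $s$ a \emph{cone vertex} if $\lk(s)=S-s$. For each $s\in S$ the
presentation gives an amalgam
\[
G=G_{S-s}*_{G_{\lk(s)}}\bigl(G_{\lk(s)}\times\langle s\rangle\bigr),
\]
whose Bass--Serre tree we denote by $T_s$. These retractions and trees are
standard tools for graph products \cite{AM}. Below, ``conjugate'' means
conjugate in $G$.

\begin{lem}
\label{retract}
\leavevmode
\begin{enumerate}
\item An element conjugate into both $G_I$ and $G_J$ is conjugate into
$G_{I\cap J}$. If it has infinite order, then $I\cap J$ contains two
non-adjacent vertices.
\item A subgroup of $G'$ fixes a vertex of $T_s$ if and only if it is conjugate
into $G_{S-s}$.
\item Every non-trivial element of $G'$ is axial on some $T_s$.
\end{enumerate}
\end{lem}

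\begin{proof}
If $g\in G_I$ is conjugate to $h\in G_J$, then $g=\rho_I(g)$ is conjugate to
$\rho_I(h)\in G_{I\cap J}$. Cliques generate finite groups, so (1) follows.
Statement (2) holds because $G'$ is normal and meets
$G_{\lk(s)}\times\langle s\rangle$ inside $G_{\lk(s)}\leq G_{S-s}$. By (1) and
(2), an element of $G'$ which is elliptic on every $T_s$ is conjugate into
$G_\emptyset=1$.
\end{proof}

\begin{defn}
\label{def:cfs}
A \emph{diagonal} is a pair of opposite vertices of a square. The
\emph{diagonal graph} of $\Gamma$ has the diagonals as vertices, and each
square gives an edge joining its two diagonals. The \emph{support} of a
component is the union of its diagonals. The graph $\Gamma$ is $\CFS$ if the
support of some component contains all the non-cone vertices of $\Gamma$.
\end{defn}

This is the formulation of Cashen--Edletzberger \cite{CE}. It agrees with the
one in \cite{HNT}, because the graph of squares used there is the line graph of
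the diagonal graph, and no square contains a cone vertex.

\begin{rem}
\label{join}
Suppose that $J\subset S$ is the join of two non-complete graphs. Each
non-adjacent pair in $J$ lies in one factor, and it spans a square with each
non-adjacent pair of the other factor. Hence all these pairs belong to one
component $D(J)$ of the diagonal graph of $\Gamma$. In particular, if $J=S$
then $\Gamma$ is $\CFS$.
\end{rem}

We also need the following facts from Davis's book \cite{Dav}. The group $G$ is
one-ended if $\Delta$ is connected, is not a simplex, and has no separating
simplex \cite[Theorem 8.7.2]{Dav}. The cube complex
\[
P_\Delta=\bigl\{\,x\in[-1,1]^S \bigm| \{s: |x_s|<1\}
\text{ is empty or a simplex of }\Delta\,\bigr\}
\]
has all vertex links isomorphic to $\Delta$. It is the quotient of the
contractible Davis complex by the free action of $G'$
\cite[Section 1.2]{Dav}. For $J\subset S$, the components of
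$P_J\times\{\pm1\}^{S-J}$ lift to the translates of the Davis complex of $G_J$.
So these components carry the subgroups $G'\cap wG_Jw^{-1}$, $w\in G$, of
$\pi_1(P_\Delta)=G'$.

\subsection{$3$--manifold groups}
\label{sec:3mfd}

Let $M$ be a $3$--manifold with empty or toroidal boundary and one-ended
fundamental group. By the Poincar\'e conjecture and the sphere theorem, $M$ is
irreducible and aspherical. By geometrization, its JSJ tori cut it into
\emph{pieces} which are Seifert or \emph{hyperbolic}, meaning that the interior
has a complete hyperbolic metric of finite volume. Each JSJ torus gives a
non-trivial splitting of $\pi_1(M)$ over $\Z^2$. If $M$ is not itself Seifert,
Sol or hyperbolic, then it has a JSJ torus. It is then called a \emph{graph
manifold} if all its pieces are Seifert, and \emph{mixed} otherwise. See
\cite[Chapters 1 and 2]{AFW} for these facts and for parts (1) and (2) below.

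\begin{thm}
\label{three}
Let $M$ be as above.
\begin{enumerate}
\item \textup{(Seifert fiber space theorem)} $M$ is Seifert if and only if
$\pi_1(M)$ has an infinite cyclic normal subgroup.
\item \textup{(Hyperbolization)} If every flat subgroup of $\pi_1(M)$ is
conjugate into the group of a boundary torus, then $M$ is Seifert or
hyperbolic.
\item If $M$ is hyperbolic, then no group commensurable with $\pi_1(M)$ splits
non-trivially over a virtually abelian subgroup.
\end{enumerate}
\end{thm}

For (3), note that a non-trivial splitting induces one of every finite index
subgroup, and hence of the group of a finite cover of $M$. By
\cite[Proposition 2.3.1]{CS}, that cover contains an orientable incompressible
surface which is not boundary parallel and whose group lies in an edge group.
This surface is a sphere, disk, annulus or torus, and a hyperbolic manifold
contains no such surface.

\section{Clusters in right-angled Coxeter groups and $3$--manifold groups}
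\label{sec:clusters}

In this section, we decide which of our groups have a stable cluster. The graph
$\Gamma$ is arbitrary, and $G=G_\Gamma$.

\begin{lem}
\label{comm}
Let $H$ be a finite index subgroup of a group $K$. Then $H$ has a stable
cluster if and only if $K$ does.
\end{lem}

\begin{proof}
If $A\leq K$ is flat, then $A\cap H$ is flat and lies in the cluster of $A$. If
two flat subgroups intersect non-trivially, then their intersection is infinite
and meets $H$ non-trivially. So inclusion induces an $H$--equivariant bijection
from the clusters of $H$ to those of $K$.
\end{proof}

\subsection{Right-angled Coxeter groups}

The next lemma is known in greater generality; compare Krammer's description of
the free abelian subgroups of Coxeter groups \cite{Kr}. The trees $T_s$ give a
quick proof.

\begin{lem}
\label{flat}
Every flat subgroup $A\leq G'$ is conjugate into some $G_J$, where the graph
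$J$ has no cone vertex and is the join of two non-complete graphs.
\end{lem}

\begin{proof}
Choose $J$ minimal such that $A$ is conjugate into $G_J$. After conjugating and
replacing $\Gamma$ by $J$, we may assume that $J=S$. By
Lemma~\ref{retract}(2), $A$ fixes no vertex of any $T_s$. So there is no cone
vertex, since all of $G$ fixes a vertex of $T_s$ when $s$ is one.

Let $A_s\neq1$ be the subgroup of elements of $A$ that are elliptic on $T_s$.
It fixes a line, so it is conjugate into $G_{\lk(s)}$. If $t$ is not adjacent
to $s$, then $\lk(s)\subset S-t$, and therefore $A_s\leq A_t$. By symmetry
$A_s=A_t$. Thus $s$ and $t$ are adjacent whenever $A_s\neq A_t$. The groups
$A_s$ are not all equal, by Lemma~\ref{retract}(3). Hence $\Gamma$ is the join
of two non-empty graphs, and neither is complete because there is no cone
vertex.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cluster}]
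Suppose that a component $D$ of the diagonal graph shows $\Gamma$ to be $\CFS$.
To a square $\sigma$ with diagonals $\{a,b\},\{c,d\}\in D$ associate the flat
subgroup $\langle ab,cd\rangle$, which is normal in $G_\sigma$. Since $D$ is
connected, these subgroups lie in one cluster. Each generator of $G$ is central
or lies in one of these squares, so it normalizes a member of the cluster.
Hence all of $G$ preserves the cluster.

Conversely, suppose that $G$ has a stable cluster. Then $G'$ has a stable
cluster $\CC$ by Lemma~\ref{comm}. For each $A\in\CC$ choose $J_A$ as in
Lemma~\ref{flat}. If $A\cap B\neq1$, then $J_A\cap J_B$ contains a non-adjacent
pair by Lemma~\ref{retract}(1). So the component $D=D(J_A)$ of
Remark~\ref{join} does not depend on $A\in\CC$. Its support $\Omega$ contains
every $J_A$, as these graphs have no cone vertices. Let $s\in S-\Omega$. We
must show that $s$ is a cone vertex of $\Gamma$.

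We claim that $\lk(s)$ contains a diagonal from $D$. Suppose not. Each
$A\in\CC$ fixes a vertex of $T_s$, because $s\notin J_A$. Since
$J_A\cap\lk(s)$ contains no non-adjacent pair, Lemma~\ref{retract}(1) shows
that no non-trivial element of $A$ fixes an edge. Each such element therefore
fixes exactly one vertex. It follows that all members of $\CC$ have the same
unique fixed vertex, and the stabilizer of $\CC$ fixes it too. But some
$t\in\Omega$ is not adjacent to $s$. The element $st$ is cyclically reduced of
length two in the amalgam, so it is axial, and no positive power of it
stabilizes $\CC$. This contradicts stability and proves the claim.

If $\lk(s)$ contains $\{a,b\}\in D$, then it contains every neighbor $\{c,d\}$
of $\{a,b\}$ in $D$. Indeed, if $s$ were not adjacent to $c$, say, then
$\{s,c\}$ and $\{a,b\}$ would span a square, putting $s$ in $\Omega$. As $D$ is
connected, every vertex outside $\Omega$ is adjacent to all of $\Omega$.
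Finally, any two vertices outside $\Omega$ are adjacent, since otherwise they
would span a square with $\{a,b\}$ and lie in $\Omega$. So $s$ is a cone
vertex.
\end{proof}

The same trees will recognize the Seifert case and exclude Sol.

\begin{lem}
\label{susp}
If a finite index subgroup $H\leq G$ has a non-trivial free abelian normal
subgroup, then $\Gamma$ is a suspension.
\end{lem}

\begin{proof}
Choose $z\neq1$ in the intersection of that subgroup with $G'$, and choose $s$
so that $z$ is axial on $T_s$. The $H$--conjugates of $z$ commute with $z$, so
$H$ preserves its axis. As $H$ acts cocompactly, $T_s$ lies in a bounded
neighborhood of this axis. The amalgam is non-trivial, so $T_s$ has no leaves
and must equal the axis.

Thus $G_{\lk(s)}$ has index two in $G_{S-s}$. The kernel of the retraction
$G_{S-s}\to G_{\lk(s)}$ then has order two, so it is central in $G_{S-s}$. It
contains every vertex of $S-s$ outside $\lk(s)$. Hence there is exactly one
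such vertex $t$, and $\Gamma$ is the join of $\{s,t\}$ and $\lk(s)$.
\end{proof}

\subsection{Graph manifolds and hyperbolic pieces}

\begin{prop}
\label{mfd}
Let $M$ be as in Section~\ref{sec:3mfd}. If $M$ is a graph manifold, then
$\pi_1(M)$ has a stable cluster. If $M$ is hyperbolic or mixed, then it has
none.
\end{prop}

\begin{proof}
For a graph manifold, consider the Bass--Serre tree of the JSJ decomposition.
Its edge stabilizers are flat. Those at a given vertex all contain the infinite
cyclic normal subgroup of the vertex group generated by a regular fiber. So all
edge stabilizers lie in one cluster, which $\pi_1(M)$ preserves.

Now let $X$ be a hyperbolic piece, shrunk by removing a collar of its boundary.
Cut $M$ along all of $\partial X$, including the tori parallel to $\partial M$.
Let $T$ be the resulting Bass--Serre tree, and let $v$ be the vertex for $X$,
with stabilizer $V=\pi_1(X)$. The edges at $v$ correspond bijectively, through
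their stabilizers, to the maximal parabolic subgroups of $V$. These have
infinite index in $V$, and they have two further properties:
\begin{itemize}
\item[(a)] no non-trivial element fixes two edges at $v$;
\item[(b)] every flat subgroup of $V$ fixes an edge at $v$.
\end{itemize}

Call the components of $T-\{v\}$ \emph{branches}. Let $A\leq\pi_1(M)$ be flat
and let $1\neq g\in A$. Whether $g$ is elliptic or axial, the subtree $\Min(g)$
is fixed pointwise by a non-trivial element of $A$. By (a), it meets at most
one branch. By (b), $\Min(A)\neq\{v\}$. So $\Min(A)$ meets exactly one branch,
and this branch is determined by any non-trivial element of $A$. It therefore
depends only on the cluster of $A$. An element of $V$ preserving the cluster
preserves the branch, and so fixes the edge leading into it from $v$. Hence the
stabilizer of the cluster meets $V$ in a subgroup of infinite index, and the
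cluster is not stable.
\end{proof}

\section{Manifold structure of right-angled Coxeter groups with planar nerves}
\label{sec:planar}

In this section, $\Delta$ satisfies the Standing Assumptions, $\Gamma$ is its
$1$--skeleton, and $G=G_\Delta$. We first build one manifold with fundamental
group $G'$, and then prove Theorem~\ref{main}.

\subsection{A manifold for the commutator subgroup}

\begin{lem}
\label{regions}
The group $G$ is one-ended, and each region is a disk bounded by an induced
cycle of length at least $4$.
\end{lem}

\begin{proof}
For the first claim it suffices to rule out a separating $2$--simplex $\tau$.
No proper face of $\tau$ separates, so each component of $\Gamma-\tau$ is
adjacent to all three vertices of $\tau$. Contracting two components to points
and adding the barycenter of $\tau$ would embed $K_{3,3}$ in $\Sph$.

Since $\Gamma$ is $2$--connected, each region is a disk bounded by a cycle. If
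this cycle had length $3$, it would bound a $2$--simplex on its other side, and
$\Delta$ would be that simplex. A chord of the cycle, together with an arc
across the region, would form a Jordan curve that meets $\Delta$ only in the
chord and has vertices on both sides. The chord would then be a separating
edge.
\end{proof}

\begin{cons}
\label{cons}
Cone off the boundary of each region $R$ to a new vertex $q(R)$. By
Lemma~\ref{regions}, the result is a flag triangulation $L$ of $\Sph$
containing $\Delta$ as a full subcomplex. Thus $P_L$ is a closed
$3$--manifold. It is orientable, since the commutator subgroup of $G_L$
preserves an orientation of the Davis complex. Put
\[
N=\{\,x\in P_L \mid x_{q(R)}\geq0 \text{ for every region } R\,\}.
\]
The subset of $P_L$ on which $|x_{q(R)}|<1$ consists of finitely many copies of
$P_{\partial R}\times(-1,1)$. These subsets are disjoint for different regions,
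because no two new vertices are adjacent. So $N$ is a compact orientable
$3$--manifold whose boundary is the disjoint union of the surfaces
$P_{\partial R}\times\{\pm1\}^{S-\partial R}$. Increasing the new coordinates
linearly to $1$ deformation retracts $N$ onto $P_\Delta$. Hence $N$ is
connected and aspherical, with $\pi_1(N)=G'$.

If $\partial R$ is a square, then $P_{\partial R}$ is a product of two circles.
In that case, by Section~\ref{sec:racg}, each subgroup
$G'\cap wG_{\partial R}w^{-1}$ with $w\in G$ is carried by a boundary torus of
$N$.
\end{cons}

\begin{lem}
\label{ator}
If $\Gamma$ is not $\CFS$ and no square separates it, then every flat subgroup
of $\pi_1(N)$ is conjugate in $\pi_1(N)$ into the group of a boundary torus.
\end{lem}

\begin{proof}
Every $4$--cycle of $\Gamma$ bounds an open disk in $\Sph$ containing no
vertex. For a square this holds because it does not separate, and the disk is
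then a region. A $4$--cycle with a chord bounds the union of two
$2$--simplices.

By Lemma~\ref{flat} and Construction~\ref{cons}, it now suffices to show that
every $J\subset S$ which is the join of two non-complete graphs is a square.
Otherwise $J$ has at least five vertices and contains a subgraph $K_{2,3}$.
This subgraph cuts $\Sph$ into three open disks. Each is bounded by a
$4$--cycle whose other side contains the fifth vertex of $K_{2,3}$, so none of
the three disks contains a vertex. Hence $J=S$, and $\Gamma$ is $\CFS$ by
Remark~\ref{join}, a contradiction.
\end{proof}

\subsection{The classification}

\begin{proof}[Proof of Theorem~\ref{main}]
If there are no regions, or all are bounded by $4$--cycles, then $N$ has empty
or toroidal boundary and we may take $M=N$.

Conversely, let $M$ be any manifold as in the statement. Its group is one-ended
by Lemma~\ref{regions}, so $M$ is aspherical. Thus $M$ and $P_\Delta$ have
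homotopy equivalent finite covers. Since
$\chi(M)=\frac12\chi(\partial M)=0$, we get $\chi(P_\Delta)=0$. Suppose that
$\Delta$ has $v$ vertices, $e$ edges, $f$ triangles, and $r$ regions with
boundary lengths $n_1,\dots,n_r$. Then $v-e+f+r=2$ and $2e=3f+\sum n_i$, so
counting cubes gives
\[
0=\chi(P_\Delta)=2^v\Bigl(1-\frac v2+\frac e4-\frac f8\Bigr)
=2^{v-3}\sum_{i=1}^r(4-n_i).
\]
Every $n_i$ is at least $4$, so every $n_i$ equals $4$.

We now determine the type of $M$. In case (1), let $s,t$ be the suspension
vertices. The group $\langle st\rangle\cap\pi_1(M)$ is infinite cyclic and
normal in $\pi_1(M)$, so $M$ is Seifert by Theorem~\ref{three}(1). The
suspended graph is not complete, since $\Gamma$ contains a square. So $\Gamma$
is $\CFS$ by Remark~\ref{join}. It follows that the four cases are mutually
exclusive, and they are clearly exhaustive.

If $M$ is Seifert or Sol, then a finite index subgroup of $\pi_1(M)$ has a
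normal subgroup isomorphic to $\Z$ or $\Z^2$. By Lemma~\ref{susp}, $\Delta$ is
the suspension of the link of a vertex $s$. This link is a subgraph of the link
of $s$ in $L$, which is a cycle of length at least $4$. So we are in case (1).

Outside case (1), then, $M$ is a graph manifold, hyperbolic or mixed. By
Theorem~\ref{cluster}, Lemma~\ref{comm} and Proposition~\ref{mfd}, it is a
graph manifold exactly when $\Gamma$ is $\CFS$. This settles case (2), and
shows that $M$ is hyperbolic or mixed in cases (3) and (4).

In case (3), this conclusion applies in particular to $N$, so $N$ is not
Seifert. By Lemma~\ref{ator} and Theorem~\ref{three}(2), $N$ is hyperbolic. As
$\pi_1(M)$ is commensurable with $\pi_1(N)$, Theorem~\ref{three}(3) shows that
$M$ has no JSJ torus. Hence $M$ is hyperbolic. It is not closed, because
$\Gamma$ contains a square and so $\pi_1(M)$ contains $\Z^2$.

In case (4), a separating square $\sigma$ splits $G$ as a non-trivial amalgam
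over the virtually abelian group $G_\sigma$. By Theorem~\ref{three}(3), $M$ is
not hyperbolic. Hence it is mixed.
\end{proof}

\end{document}
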